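\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Sharp Error Rates in the Hierarchical TAP Equations for the Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
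\maketitle

\begin{abstract}
We determine the order of the mean square error in the hierarchical TAP (cavity) equations for the one and two point functions of the Sherrington--Kirkpatrick model, at every temperature and every external field. The two errors have order $N^{-2}$ and $N^{-3}$ in the open de Almeida--Thouless region, order $N^{-1}$ and $N^{-4/3}$ on its boundary, and order one beyond it. The only exception is that the first error vanishes at zero field. In particular, the bounds proved by Adhikari, Brennecke, von Soosten and Yau for $\beta^2<\log 2$ hold if and only if the non-strict de Almeida--Thouless condition holds. In the critical case, the proof controls all moments of the overlap by combining the cavity method with the pinning of spins.
\end{abstract}

\section{Introduction}

The Sherrington--Kirkpatrick (SK) model \cite{SK} is the random measure on $\{-1,1\}^N$ with weights proportional to $e^{H_N(\sigma)}$, where
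\[ H_N(\sigma)=\sum_{1\le i<j\le N}g_{ij}\sigma_i\sigma_j+h\sum_{i=1}^N\sigma_i . \]
The $g_{ij}=g_{ji}$ are independent centered Gaussians of variance $t/N$, with $t=\beta^2>0$, and $h\in\mathbb R$. Let $m_i$ be the Gibbs mean of $\sigma_i$ and $m_{ij}$ the Gibbs covariance of $\sigma_i$ and $\sigma_j$. A superscript $(i)$ refers to the system from which the $i$-th spin has been deleted.

This paper is about the hierarchical form of the Thouless--Anderson--Palmer (TAP) equations \cite{TAP}, \cite[Chapter V]{MPV}. It expresses $m_i$ and $m_{ij}$ through the smaller system and the cavity field $Y_i=h+\sum_{k\ne i}g_{ik}m_k^{(i)}$. The mean square errors of the two equations are
\[ \cE_1=\E\big[m_i-\tanh Y_i\big]^2,\qquad
\cE_2=\E\Big[m_{ij}-\sech^2(Y_i)\sum_{l\ne i}g_{il}m_{lj}^{(i)}\Big]^2\quad(i\neq j). \]
Let $Z\sim\mathcal N(0,1)$. For $h\ne0$, let $q$ be the unique solution of $q=\E\tanh^2(h+\sqrt{tq}Z)$, and for $h=0$ let $q=0$. We set
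\[ Y=h+\sqrt{tq}\,Z,\qquad \alpha=t\,\E\sech^4Y . \]
The curve $\alpha=1$ is the de Almeida--Thouless (AT) line \cite{AT}.

Talagrand \cite[Section 1.7]{Tal1} proved that $\cE_1=O(N^{-1})$ for $t<1/4$, and Chatterjee \cite{Cha} derived the TAP equations at high temperature by Stein's method. Our starting point is the theorem of Adhikari, Brennecke, von Soosten and Yau \cite[Theorem 1.1]{ABSY}, which states that for $t<\log2$ and small $\epsilon>0$
\begin{equation}\label{eq:old} \cE_1\le CN^{-1},\qquad \cE_2\le CN^{-1-\epsilon}. \end{equation}
Chen and Tang \cite{CT} studied the cavity equations assuming concentration of the overlap $R_{12}=N^{-1}\sigma^1\cdot\sigma^2$ of two Gibbs samples. For $h=0$ and $t<1$, El Alaoui and Gaitonde \cite{EG} proved a TAP equation for the two point functions with error $N^{-2}$; see also \cite{BSXY}. At low temperature, TAP equations hold within the pure states of generic models \cite{AJ}.

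Much more is now known about the overlap. Lopatto \cite{Lop} proved the replica-symmetric formula for $\alpha\le1$. Kusuoka and Nakajima \cite{KN} showed that $R_{12}-q$ has mean square $O(N^{-1})$ for $\alpha<1$. Combined with Talagrand's argument, this extends the first bound in \eqref{eq:old} to $\alpha<1$. Du and Huang \cite{DH} established the overlap scale $N^{-1/3}$ at the point $(t,h)=(1,0)$, and Aronow and Lopatto \cite{AL} identified the limiting overlap array at every $(t,h)$.

Our main result gives the exact order of both errors in the whole phase diagram. We write $a_N\asymp b_N$ if $a_N/b_N$ stays between two positive constants for large $N$. The parameters $(t,h)$ are fixed throughout, and constants may depend on them.

\begin{theorem}\label{thm:main}
Let $t>0$ and $h\ne0$. Then
\[
\cE_1\asymp\begin{cases}N^{-2}&\text{if }\alpha<1,\\ N^{-1}&\text{if }\alpha=1,\\ 1&\text{if }\alpha>1,\end{cases}
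\qquad\qquad
\cE_2\asymp\begin{cases}N^{-3}&\text{if }\alpha<1,\\ N^{-4/3}&\text{if }\alpha=1,\\ 1&\text{if }\alpha>1.\end{cases}
\]
For $h=0$, where $\cE_1=0$ by symmetry, the statement about $\cE_2$ remains true.
\end{theorem}

Since $\alpha\le t$, both rates in \eqref{eq:old} are improved already for $t<\log2$. Moreover, \eqref{eq:old} holds if and only if $\alpha\le1$. On the AT line the best exponent is $\epsilon=1/3$, and for $h\neq0$ the rate $N^{-1}$ is sharp there.

The exponents have a simple explanation. If $\psi$ is the logarithmic Laplace transform of the Gibbs measure without spin $i$, and $g=(g_{ik})_{k\ne i}$, then $\tanh^{-1}m_i=h+\frac12(\psi(g)-\psi(-g))$. The even cumulants cancel. Hence $\cE_1$ is governed by the third cumulant of the spins and $\cE_2$ by the fourth. The squared norms of these cumulants are polynomials of degree three and four in the centered overlaps. For $\alpha<1$ the overlaps are asymptotically Gaussian on the scale $N^{-1/2}$, and the Gaussian contribution to both polynomials is zero. On the AT line no such cancellation occurs, and the scale is given by the next proposition.

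\begin{prop}\label{prop:overlap}
Let $\alpha=1$ and $h\ne0$. For every $p\ge2$, the mean of $|R_{12}-q|^p$ over the Gibbs measure and the disorder is $\asymp N^{-p/3}$.
\end{prop}

The proof of Theorem \ref{thm:main} also controls all sites at once.

\begin{cor}\label{cor:main}
Let $\gamma=1$ if $\alpha<1$ and $\gamma=1/2$ if $\alpha=1$. Then $\E|m_i-\tanh Y_i|^p\le C_pN^{-\gamma p}$ for all $p\ge1$. Consequently, for all $\epsilon,K>0$,
\[ \mathbb P\Big(\max_i|m_i-\tanh Y_i|>N^{-\gamma+\epsilon}\Big)=O(N^{-K}). \]
\end{cor}

The main difficulty is Proposition \ref{prop:overlap}. On the AT line, the linear term in Talagrand's cavity expansion of the overlap is degenerate and the quadratic term has no sign. We therefore apply the expansion to replicas that share a small set of spins. For such replicas the quadratic term does have a sign. The resulting identities force any fluctuation much larger than $N^{-1/3}$ to be ultrametric, and then exclude it.

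The idea that pinning spins reduces correlations is due to Montanari \cite{Mon} and to Raghavendra and Tan \cite{RT}. Our linear identities are a quantitative form of the first Ghirlanda--Guerra identity \cite{GG}. The scale $N^{-1/3}$ and the coefficients $w_1,w_2$ below are familiar from replica theory \cite{PRS,PR}. We use \cite{Lop} as an input for $\alpha\le1$, \cite{DH} only at $(t,h)=(1,0)$, and \cite{AL} only for $\alpha>1$.

Section \ref{sec:notation} fixes the notation and Section \ref{sec:cavity} derives the cavity identities. Section \ref{sec:overlap} bounds the moments of the overlap. The upper bounds of Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:upper}, and all lower bounds in Section \ref{sec:lower}.

\section{Notation}\label{sec:notation}

By symmetry we take $h\ge0$ and $i=N$. From now on, $\langle\cdot\rangle$ denotes the Gibbs measure $G$ of the system \emph{without} spin $N$, or its products. For replicas $\sigma^a\in\{-1,1\}^{N-1}$ we put
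\[ R_{ab}=N^{-1}\sigma^a\cdot\sigma^b,\qquad x_{ab}=R_{ab}-q\quad(a\ne b),\qquad x_{aa}=0. \]
A \emph{polynomial} is a polynomial in finitely many $x_{ab}$ whose coefficients do not depend on $N$. The Euclidean inner product and norm of tensors are written $\cdot$ and $|\cdot|$. We set
\begin{gather*}
\mu=N^{-1/2}\langle\sigma\rangle,\qquad \xi^a=N^{-1/2}\sigma^a-\mu,\qquad \Sigma=\langle\xi\otimes\xi\rangle,\\
Q_{ab}=\xi^a\cdot\xi^b,\qquad T_a=\mu\cdot\xi^a,\qquad T=|\mu|^2-q,
\end{gather*}
where $\xi=\xi^1$. Then, for $a\ne b$,
\begin{equation}\label{eq:dec} x_{ab}=Q_{ab}+T_a+T_b+T . \end{equation}
Conversely, $Q_{ab}$, $T_a$ and $T$ are the averages of $x_{ab}-x_{cb}-x_{ad}+x_{cd}$, of $x_{ad}-x_{cd}$ and of $x_{cd}$ over new independent replicas $c,d$. In particular, the Gibbs average of a product of $r$ such factors is the Gibbs average of a homogeneous polynomial of degree $r$.

\emph{Pinned replicas.} Fix $0\le k\le N/2$. The replicas are arranged in infinitely many infinite \emph{families}, which are independent given the disorder. For each family, we draw $\tau\in\{-1,1\}^k$ from the law of $(\sigma_1,\dots,\sigma_k)$ under $G$. Its members are then drawn independently from the conditional measure $G_\tau$. Two distinct members of one family are \emph{siblings}. We write $\nu$ for the total expectation, $\|\cdot\|_p$ for the norm of $L^p(\nu)$, and
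\[ X_p=N^{-1/2}+\max_{a\ne b}\|x_{ab}\|_p . \]
If $k=0$, the replicas are independent samples from $G$ and the families play no role.

\emph{Sums over replicas.} Under an expectation, sums over replica labels have the following meaning. Let $I$ be a finite set containing all other replicas in the expression. Suppose that it meets $n$ families, in $n_1,\dots,n_n$ members. Then
\begin{equation}\label{eq:sum} \sum_c\phi_c:=\sum_{c\in I}\phi_c+\sum_{l=1}^n(1-n_l)\phi_{c_l}-n\,\phi_{c_0}, \end{equation}
where $c_l$ is a new member of the $l$-th family and $c_0$ belongs to a new family. For $k=0$, this amounts to one new replica with weight $-|I|$. Multiple sums are defined by iteration.

By exchangeability, the expectation of an ordinary multiple sum over $P$ families with $L$ members each is a polynomial in $(P,L)$. The rule \eqref{eq:sum} gives its value at $(P,L)=(0,1)$. Thus the choice of $I$ is irrelevant, the algebraic rules for finite sums apply, and $\sum_c1=0$. We abbreviate
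\[ \rho_a=\sum_cx_{ac},\qquad \rho=\sum_a\rho_a,\qquad \chi_a=\sum_cx_{ac}^2,\qquad \chi=\sum_a\chi_a . \]

Finally, let $\sm=\tanh Y$, $v=1-\sm^2$ and
\[ w_1=t^2\,\E v^3,\qquad w_2=2t^2\,\E\sm^2v^2,\qquad w=w_1-w_2 . \]
The constants $c,C>0$ never depend on $N$ or $k$.

\section{Cavity Identities for the Overlap}\label{sec:cavity}

We use Talagrand's interpolation \cite[Section 1.6]{Tal1}. Write $\eps=\sigma_N$ and $g=(g_{Nl})_{l<N}$, and add
\[ \eps\big(h+\sqrt s\,g\cdot\sigma+\sqrt{(1-s)tq}\,Z\big),\qquad s\in[0,1], \]
to the Hamiltonian of $G$. Let $\nu_s$ be the expectation for the replicas of this system, with the first $k$ spins pinned as above. Then $\nu_1$ describes the $N$-spin model. Under $\nu_0$ the $\sigma^a$ have law $\nu$, and the $\eps_a$ are independent of them and, given $Z$, i.i.d.\ with mean $\sm$.

Given the disorder, the joint law of the replicas in $I$ is the product of their Gibbs weights and of the factors $G(\tau_l)^{1-n_l}$. Hence the derivative of the average of $f$ under a perturbation $\phi$ of the Hamiltonian is the average of $f\sum_c\phi(\sigma^c)$. The same holds for the interpolating system. Applying this rule twice, Gaussian integration by parts gives
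\begin{equation}\label{eq:der} \frac{d}{ds}\nu_s(f)=\nu_s(fU),\qquad U=\frac t2\sum_{c,d}\eps_c\eps_dx_{cd}. \end{equation}
The diagonal terms of the covariance are constant and drop out because $\sum_c1=0$. By Gronwall's inequality, for $f\ge0$ depending on a bounded number of replicas,
\begin{equation}\label{eq:comp} \nu_s(f)\le C\nu_{s'}(f),\qquad s,s'\in[0,1]. \end{equation}
In particular, overlap bounds can be transferred between $G$ and the $N$-spin model.

For $a\ne b$ define
\[ L_{ab}=(\alpha-1)x_{ab}+c_1(\rho_a+\rho_b)+c_2\rho,\qquad F_{ab}=w_1\sum_cx_{ac}x_{cb}+w_2x_{ab}^2, \]
where $c_1=t\,\E\sm^2v$ and $c_2=\frac t2\E\sm^2(\sm^2-q)$. Let also $c_3=\frac{t^2}4\E(\sm^2-q)v^2$.

\begin{lemma}\label{lm:cavity}
Let $\alpha\le1$, let $p\ge2$ be an integer, and set $\cR_p=X_{p+1}^{p+1}+\frac{k+1}NX_p^{p-2}$.
\begin{enumerate}
\item[(i)] Let $f$ be a homogeneous polynomial of degree $p-1$. If $h\ne0$, then $\nu(f\rho_a)=O(\cR_p)$. If $\alpha<1$, then $\nu(fx_{ab})=O(\cR_p)$.
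\item[(ii)] Let $f$ be a homogeneous polynomial of degree $p-2$, and let $a\ne b$. Then
\[ \nu\Big(f\Big[L_{ab}+F_{ab}-\frac{w_2}2(\chi_a+\chi_b)+c_3\chi\Big]\Big)+\frac1N\sum_{\{c,d\}}\nu\Big(\frac{\partial f}{\partial x_{cd}}\Big)\,\nu_0\big(\eps_c\eps_d(\eps_a\eps_b-q)\big)=O(\cR_p), \]
where the last sum runs over the variables of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centered overlaps of the $N$-spin model are $\hat x_{cd}=x_{cd}+\eps_c\eps_d/N$. The sites $k+1,\dots,N$ are exchangeable under $\nu_1$, so
\begin{equation}\label{eq:sym} \big|\nu_1\big(f(\hat x)(\eps_a\eps_b-q-\hat x_{ab})\big)\big|\le\frac{2k}N\,\nu_1\big(|f(\hat x)|\big). \end{equation}
We expand $f(\hat x)$ around $x$, and we expand $\nu_1$ around $\nu_0$ by Taylor's formula and \eqref{eq:der}. By \eqref{eq:comp} and H\"older's inequality, a term with $r$ factors $x_{cd}$ is $O(X_r^r)$ under any $\nu_s$. In case (i), all terms containing a power of $1/N$ are therefore $O(\cR_p)$. In case (ii) the same is true except for the displayed one, since $N^{-1}\le X_p^2$. It remains to average
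\[ (\eps_a\eps_b-q-x_{ab})(1+U+U^2/2) \]
over the $\eps_c$ under $\nu_0$. We keep the terms of degree at most one in $x$ in case (i), and at most two in case (ii). The rest contributes $O(X_{p+1}^{p+1})$.

Write $\eps_c=\sm+\eta_c$. Given $Z$, the first three moments of $\eta_c$ are $0$, $v$ and $-2\sm v$. We have
\begin{gather*}
\eps_a\eps_b-q=(\sm^2-q)+\sm(\eta_a+\eta_b)+\eta_a\eta_b,\\
U=\frac t2\sm^2\rho+t\sm\sum_c\eta_c\rho_c+U_0,\qquad U_0=\frac t2\sum_{c,d}\eta_c\eta_dx_{cd}.
\end{gather*}
The part of degree zero vanishes, and the part of degree one is $L_{ab}$. Thus $\nu(fL_{ab})=O(\cR_p)$ in case (i). Moreover,
\begin{equation}\label{eq:invert} \sum_{b\ne a}L_{ab}=(\alpha-1-2c_1)\rho_a+(c_1-c_2)\rho,\qquad \sum_a\sum_{b\ne a}L_{ab}=(\alpha-1-2c_1)\rho . \end{equation}
If $h\ne0$ or $\alpha<1$, then $\alpha-1-2c_1<0$, so $\rho$ and $\rho_a$ are finite linear combinations of the $L_{cd}$. If $\alpha<1$, so is $x_{ab}$. This proves (i).

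In degree two, the terms with a factor $\rho_c$ or $\rho$ vanish if $h=0$, and contribute $O(\cR_p)$ by (i) otherwise. The average of $x_{ab}U_0$ is zero. The averages of $U_0^2/2$ against $\sm^2-q$, $\sm\eta_a$ and $\eta_a\eta_b$ are $c_3\chi$, $-w_2\chi_a/2$ and $F_{ab}$, respectively. This proves (ii).
\end{proof}

For $k=0$ and distinct replicas $1,1',2,2'$, let $\Box\phi=\phi_{12}-\phi_{1'2}-\phi_{12'}+\phi_{1'2'}$. This operation removes all terms that depend on at most one of the two labels. Moreover, $\nu_0(\eps_c\eps_d(\eps_1-\eps_{1'})(\eps_2-\eps_{2'}))$ equals $\pm\alpha/t$ on the four pairs in $\Box$, and zero on all other pairs. Hence, for $f$ homogeneous of degree $p-2$,
\begin{equation}\label{eq:box} (\alpha-1)\nu(f\,\Box x)+\nu(f\,\Box F)+\frac{\alpha}{tN}\,\nu\Big(\Box\frac{\partial f}{\partial x}\Big)=O(\cR_p). \end{equation}

\section{Bounds on the Overlap}\label{sec:overlap}

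We begin with a rough estimate. The scalar part of its proof is adapted from \cite{Lop} and \cite[Section 2.1]{KN}. We include it because strict inequalities are needed on the AT line.

\begin{lemma}\label{lm:rough}
Let $\alpha\le1$ and $(t,h)\ne(1,0)$. If $k=o(N)$, then $X_{p+1}^{p+1}=o(X_p^p)$ for every $p\geq1$. If $\alpha=1$, then $w_1>w_2>0$.
\end{lemma}

\begin{proof}
Let $h>0$. For $u\in[q,1]$, let $d\cY_u=t\tanh(\cY_u)\,du+\sqrt t\,dB_u$ with $\cY_q=Y$, and put $\Gamma(u)=\E\tanh^2\cY_u$. By It\^o's formula,
\[ \Gamma'(u)=t\,\E\sech^4\cY_u,\qquad \Gamma''(u)=-2t^2\,\E\big[\sech^4\cY_u\,(1-3\tanh^2\cY_u)\big]. \]
Thus $\Gamma(q)=q$, $\Gamma'(q)=\alpha$ and $\Gamma''(q)=-2w$. We claim that $\Gamma(u)<u$ for $u>q$.

If $h\ge tq$, then $1-q\le\E\sech^2(tq+\sqrt{tq}Z)\le(1+tq)^{-1}$. The second inequality compares the best and the best linear estimator of a uniform sign in Gaussian noise. It follows that $t(1-q)\le1$, so $\Gamma'(u)<t(1-\Gamma(u))\le1$. This gives the claim and also $\alpha<1$.

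If $h<tq$, the even part of the density of $\cY_u$ is $\cosh(y)\psi_u(y)$, where $\psi_u$ is a multiple of a Gaussian convolution of $e^{-y^2/(2tq)}\cosh(hy/(tq))/\cosh y$. Hence $\psi_u$ is positive, even and nonincreasing in $|y|$. With $\tanh^2y_0=1/3$, we get
\[ -\frac{\Gamma''(u)}{2t^2}\ge\psi_u(y_0)\int_{\mathbb R}\sech^3y\,(1-3\tanh^2y)\,dy=\frac\pi8\,\psi_u(y_0)>0 . \]
This proves the claim and the second assertion of the lemma.

Next we show that for $k=0$ and each $\delta>0$,
\begin{equation}\label{eq:exp} \nu(|x_{12}|>\delta)\le C_\delta e^{-c_\delta N}. \end{equation}
By \eqref{eq:comp} we may work in the $N$-spin model, where we use three known facts.
\begin{itemize}
\item The free energy converges to $\mathcal P=\log2+\E\log\cosh Y+t(1-q)^2/4$ \cite{Lop}; see also \cite{KN}. Hence the unique Parisi measure \cite{AC} is $\delta_q$.
\item For $h\neq0$, the averaged probability that the overlap lies more than $\delta$ below the support of the Parisi measure is exponentially small in $N$ \cite[Section 14.12]{Tal2}, \cite{Chen}.
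\item For every attainable overlap $u\in[q,1]$ and every $\lambda\in\mathbb R$,
\[ \frac1N\E\log\!\!\sum_{\sigma^1\cdot\sigma^2=Nu}\!\!e^{H_N(\sigma^1)+H_N(\sigma^2)}\le2\mathcal P+2\,\E\log\E\Big[\sqrt{\cosh\lambda+\tanh^2\cY_u\sinh\lambda}\,\Big|\,Y\Big]-\lambda u . \]
This is the Guerra--Talagrand bound with levels $0,\frac12,1$ on $[0,q]$, $(q,u]$, $(u,1]$; see \cite{Tal2,Chen} or \cite[Section 2.2]{KN}.
\end{itemize}
At $\lambda=0$, the right side of the last bound equals $2\mathcal P$ and has derivative $\Gamma(u)-u$. By compactness, its infimum over $\lambda$ is at most $2\mathcal P-c_\delta$ for all $u\ge q+\delta$. Gaussian concentration of the two free energies and a union bound over $u$ give \eqref{eq:exp}. For $h=0$ and $t<1$, the free energy converges to $\mathcal P$ by \cite{ALR}. Jensen's inequality then bounds the constrained free energy by $2\mathcal P-(1-t)u^2/2$ for all $u$, and \eqref{eq:exp} follows in the same way.

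Finally, for any event $\mathcal A$ of two replicas, $\sum_\tau G(\tau)G_\tau^{\otimes2}(\mathcal A)\le2^kG^{\otimes2}(\mathcal A)^{1/2}$. Hence \eqref{eq:exp} also holds for siblings when $k=o(N)$. Therefore $\nu(|x_{ab}|^{p+1})\le\delta X_p^p+C_\delta e^{-c_\delta N}$, which suffices because $X_p\ge N^{-1/2}$.
\end{proof}

For $\alpha<1$, the usual bootstrap \cite{Tal1,KN} now applies. We also need an expansion in integer powers of $1/N$; compare \cite{BMRT} at high temperature.

\begin{lemma}\label{lm:sub}
Let $\alpha<1$ and $k=0$. Then $X_p=O(N^{-1/2})$ for all $p$. If $f$ is a polynomial and $\nu(f)=o(N^{-l})$ for an integer $l\geq0$, then $\nu(f)=O(N^{-l-1})$.
\end{lemma}

\begin{proof}
For even $p$, Lemma \ref{lm:cavity}(i) with $f=x_{12}^{p-1}$ and Lemma \ref{lm:rough} give $X_p^p\le o(X_p^p)+CX_p^{p-2}/N$. This is the first claim.

For the second, we show by induction on $J$ that every $\nu(f)$ is a polynomial in $1/N$ up to $O(N^{-J})$. This is trivial for $J=0$. For a monomial $f$, expand \eqref{eq:sym}, whose right side is now zero, to order $2J$, and use \eqref{eq:invert}. Up to $O(N^{-J})$, this writes $\nu(fx_{ab})$ as a fixed linear combination of terms $N^{-l}\nu(f')$, where $f'$ is a monomial and either $l\ge1$ or $\deg f'\ge\deg f+2$. The terms with $l\ge1$ are covered by the induction hypothesis. Monomials of degree at least $2J$ contribute $O(N^{-J})$, so a downward induction on the degree completes the step.
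\end{proof}

\begin{lemma}\label{lm:crit}
Let $\alpha=1$ and $k=0$. Then $X_p=O(N^{-1/3})$ for all $p$.
\end{lemma}

\begin{proof}
At $(t,h)=(1,0)$, Du and Huang \cite{DH} proved that $\exp(cN^{1/3}|R_{12}|)$ has mean at most $2$ in the $N$-spin model, and we conclude by \eqref{eq:comp}. So let $h>0$, fix an even $p\ge4$, and suppose that $N^{1/3}X_p\to\infty$ along a subsequence. All limits below are along this subsequence.

\emph{Step 1: choice of the pinned set.} For $\sigma\sim G$, let $P_r^j$ be the conditional mean of $\xi^{\otimes r}$ given the disorder and $\sigma_1,\dots,\sigma_j$. It is a martingale in $j$. If $a,a'$ are siblings with $j$ pinned spins, then $\E|P_r^j|^2=\nu(Q_{aa'}^r)$. Hence
\[ \theta_j=X_p\big|_{k=0}+\big(\E|P_p^j|^2\big)^{1/p} \]
is bounded and nondecreasing in $j$. The laws of $T_a$, of $T$ and of the overlap between different families do not depend on $j$. By \eqref{eq:dec}, $\theta_j$ is therefore comparable to $X_p|_{k=j}$, uniformly in $j$.

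Let $n$ maximize $\theta_n/\sqrt{n/N}$ over the integers in $[N^{1/3},N/2]$, and put $\theta=\theta_n$. The maximum tends to infinity, so $n=o(N)$ and
\begin{equation}\label{eq:scales} \theta_{2n}\le\sqrt2\,\theta,\qquad n/N=o(\theta^2),\qquad n\theta\ge N^{1/3}\theta\to\infty . \end{equation}
Write $\Cov_j$ for the conditional covariance. Since $\sigma_{j+1}$ has conditional variance at most one and the unpinned sites are exchangeable,
\[ \E|P_{p-1}^{j+1}|^2-\E|P_{p-1}^j|^2\ge\frac1N\sum_{l<N}\E\big|\Cov_j(\xi^{\otimes(p-1)},\sigma_l)\big|^2=\E\big|P_p^j-P_{p-1}^j\otimes P_1^j\big|^2 . \]
The sum of the left side over $n\le j<2n$ is $O(\theta^{p-1})$. So there is $k\in[n,2n)$ with
\begin{equation}\label{eq:pin} \E\big|P_p^k-P_{p-1}^k\otimes P_1^k\big|^2\le C\theta^{p-1}/n=o(\theta^p). \end{equation}
From now on we pin these $k$ spins. Then $X_p\asymp\theta$. By \eqref{eq:scales} and Lemma \ref{lm:rough}, both $\cR_p$ and $\theta^{p-3}/N$ are $o(\theta^p)$.

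\emph{Step 2: overlaps depend only on the families.} Let $a,a'$ be siblings and $c\ne a,a'$. Take the inner product of the tensor in \eqref{eq:pin}, for the family of $a$, with the tensor $P_p^k$ of the family of $c$. By Cauchy--Schwarz,
\[ \tfrac12\,\nu\big((Q_{ac}^{p-1}-Q_{a'c}^{p-1})(Q_{ac}-Q_{a'c})\big)=\nu\big(Q_{ac}^{p-1}(Q_{ac}-Q_{a'c})\big)=o(\theta^p). \]
As $p$ is even, this gives $\|Q_{ac}-Q_{a'c}\|_p=o(\theta)$. Put $d_c=x_{ac}-x_{a'c}$. By \eqref{eq:dec}, $\|d_c-d_b\|_p=o(\theta)$ for all $b,c\ne a,a'$. The sum $\rho_a-\rho_{a'}=\sum_{c\ne a,a'}d_c$ has total weight $-2$. Lemma \ref{lm:cavity}(i) with $f=d_b^{p-1}$ therefore yields $-2\nu(d_b^p)=o(\theta^p)$, that is,
\begin{equation}\label{eq:fam} \|x_{ab}-x_{a'b}\|_p=o(\theta),\qquad b\ne a,a'. \end{equation}
In particular, up to $o(\theta)$ in $L^p$, the sibling overlap $u_a=x_{aa'}$ depends only on the family of $a$.

\emph{Step 3: the sibling overlap is negligible.} Write $\phi\simeq\phi'$ if $\nu(f(\phi-\phi'))=o(\theta^p)$ for every monomial $f$ of degree $p-2$. Lemma \ref{lm:cavity}(ii) says that for $a\ne b$
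\[ F_{ab}+\beta_a+\beta_b\simeq0,\qquad \beta_a=c_1\rho_a-\frac{w_2}2\chi_a+\frac12(c_2\rho+c_3\chi). \]
By Lemma \ref{lm:cavity}(i), $\sum_{b\ne a}F_{ab}=w_1\sum_cx_{ac}\rho_c-w\chi_a\simeq-w\chi_a$. Summing the last display over $b\ne a$ gives $2\beta_a-\sum_b\beta_b\simeq-w\chi_a$. Summing this over $a$ gives $2\sum_b\beta_b\simeq-w\chi$. We can thus eliminate the $\beta_a$ and obtain
\begin{equation}\label{eq:quad} F_{ab}\simeq\frac w2(\chi_a+\chi_b+\chi). \end{equation}
For siblings, \eqref{eq:fam} shows that $\chi_{a'}\simeq\chi_a$ and $\sum_cx_{ac}x_{ca'}\simeq\chi_a-u_a^2$. So \eqref{eq:quad} and its sum over $a$ become
\begin{equation}\label{eq:sib} wu_a^2-w_2\chi_a+\frac w2\chi\simeq0,\qquad w_2\chi\simeq w\sum_au_a^2 . \end{equation}
Let $1,2,3$ be replicas in different families. We test \eqref{eq:sib} with $a=1$ and $f=u_1^{p-2}$. In \eqref{eq:sum}, the family of $1$ has total weight $1$ and the new family has weight $-1$. Hence
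\[ w\,\nu(u_1^p)+w_2\,\nu(u_1^{p-2}x_{12}^2)+\frac{w^2}{2w_2}\,\nu\big(u_1^p-u_1^{p-2}u_2^2\big)=o(\theta^p). \]
We have $w,w_2>0$ by Lemma \ref{lm:rough}. All three terms are nonnegative, the last by H\"older's inequality. Therefore $\|u_1\|_p=o(\theta)$, and so $\|x_{12}\|_p\asymp\theta$. Returning to \eqref{eq:sib} and \eqref{eq:quad}, we find
\begin{equation}\label{eq:zero} \chi\simeq0,\qquad\chi_1\simeq0,\qquad F_{12}\simeq0 . \end{equation}

\emph{Step 4: the contradiction.} Let $\mu^a$ be the mean of $N^{-1/2}\sigma^a$ given the disorder and the pinned values, and put $y_{ab}=\frac12|\mu^a-\mu^b|^2$. By Jensen's inequality, \eqref{eq:fam} and Step 3, both $x_{12}-(\mu^1\cdot\mu^2-q)$ and $|\mu^1|^2-q$ are $o(\theta)$ in $L^p$. Thus $\|x_{12}+y_{12}\|_p=o(\theta)$.

Consider $A=y_{13}/y_{12}$ and $B=y_{23}/y_{12}$ under the probability measure $\tilde\nu=y_{12}^p\,\nu/\nu(y_{12}^p)$. They have the same law, and $\tilde\nu(A^p)\le1$. When tested against a function of $x_{12}$, the quantities $\rho_1$, $\chi_1$ and $F_{12}$ equal
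\[ x_{12}-2x_{13},\qquad x_{12}^2-2x_{13}^2,\qquad w_2x_{12}^2-2w_1x_{13}x_{23}. \]
Lemma \ref{lm:cavity}(i) and \eqref{eq:zero} therefore give
\begin{equation}\label{eq:AB} \tilde\nu(A)\to\frac12,\qquad\tilde\nu(A^2)\to\frac12,\qquad\tilde\nu(AB)\to\frac{w_2}{2w_1}>0 . \end{equation}
Exchanging the replicas $2$ and $3$ shows that $\tilde\nu(A^{p-l})=\tilde\nu(A^l)$ for $l=1,2$. Hence the nonnegative variable $A(A-1)(A^{p-3}-1)$ has mean tending to zero. Any subsequential weak limit of $(A,B)$ thus takes values in $\{0,1\}^2$, and by uniform integrability it has the moments in \eqref{eq:AB}. The triangle inequality $\sqrt A+\sqrt B\ge1$ excludes the value $(0,0)$. Since $A+B$ has mean one, the value $(1,1)$ is excluded as well. So $AB=0$ in the limit, which contradicts \eqref{eq:AB}.
\end{proof}

Together with \eqref{eq:comp}, this proves the upper bound in Proposition \ref{prop:overlap}.

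\section{Proof of the Hierarchical TAP Equations}\label{sec:upper}

In the rest of the paper $k=0$, and norms include the expectation over $g$. Let $z=\sqrt{N/t}\,g$, a standard Gaussian vector independent of $G$, and let $\zeta=\sqrt t\,z\cdot\xi$. Then $Y_N=h+\sqrt t\,z\cdot\mu$ and $h+g\cdot\sigma=Y_N+\zeta$. Summing over $\sigma_N$ gives the exact formula
\begin{equation}\label{eq:Phi} \Phi:=m_N-\tanh Y_N=\frac SD,\qquad S=\langle\sinh\zeta\rangle,\qquad D=\cosh(Y_N)\big\langle\cosh(Y_N+\zeta)\big\rangle . \end{equation}
Note that $D\ge1$ and $\E_zD^p\le C_p$, where $\E_z$ integrates over $z$ only.

Give each site $l<N$ its own field $h_l$, and let $\partial=N^{-1/2}(\partial/\partial h_l)_{l<N}$, evaluated at $h_l=h$. The error in the two point equation is $\partial\Phi/\partial h_j$. By symmetry of the sites,
\begin{equation}\label{eq:E12} \cE_1=\|\Phi\|_2^2,\qquad\cE_2=\frac N{N-1}\|\partial\Phi\|_2^2 . \end{equation}

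Let $\sH_r=\sH_r(z)$ be the Hermite tensors. For a symmetric tensor $K$ we have $\E_z(K\cdot\sH_r)^2=r!|K|^2$. By Gaussian hypercontractivity, the $L^p(z)$ norm of $K\cdot\sH_r$ is at most $(p-1)^{r/2}\sqrt{r!}\,|K|$ for $p\ge2$. The same holds if $K$ has an additional free index. Since $|\xi|^2=\tr\Sigma-2T_1$, we can write
\[ \omega:=e^{t|\xi|^2/2}=\bar\omega\,e^{-tT_1},\qquad \bar\omega=e^{t\tr\Sigma/2}\in[1,e^{t/2}]. \]
The generating function of the Hermite tensors gives
\begin{equation}\label{eq:chaos} S=\sum_{r\text{ odd}}\frac{t^{r/2}}{r!}\,K_r\cdot\sH_r,\qquad K_r=\langle\omega\,\xi^{\otimes r}\rangle . \end{equation}

For $\alpha\le1$, we now set $\theta=N^{-1/2}$ if $\alpha<1$ and $\theta=N^{-1/3}$ if $\alpha=1$. A random tensor is called $\cO(\theta^s)$ if its norm is $O(\theta^s)$ in every $L^p$ with $p<\infty$. By Section \ref{sec:overlap}, $x_{ab}$, $Q_{ab}$, $T_a$ and $T$ are $\cO(\theta)$. The leading terms of $S$ and $\partial S$ involve
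\[ V=\langle T_1\xi\rangle=\Sigma\mu,\quad W=\langle T_1\xi^{\otimes2}\rangle+\Sigma^2,\quad \kappa_3=\langle\xi^{\otimes3}\rangle,\quad\kappa_4=\langle\xi^{\otimes4}\rangle-3\Sym(\Sigma\otimes\Sigma). \]

\begin{lemma}\label{lm:kernels}
Let $\alpha\le1$. Then $V,\kappa_3=\cO(\theta^{3/2})$, $W,\kappa_4=\cO(\theta^2)$, $\partial D=\cO(\theta)$ and
\begin{equation}\label{eq:K1} K_1=-t\bar\omega V+\cO(\theta^{5/2}),\qquad\partial K_1=-t\bar\omega W+\cO(\theta^3). \end{equation}
Moreover, for $p\ge2$,
\[ \|S\|_p\le C_p\big(\|V\|_p+\|\kappa_3\|_p+\theta^{5/2}\big),\qquad\|\partial S\|_2\le C\big(\|W\|_2+\|\kappa_4\|_2+\theta^3\big). \]
\end{lemma}

\begin{proof}
If $|\phi(\sigma^1)|\le C|T_1|^l$, then
\begin{equation}\label{eq:count} |\langle\phi\,\xi^{\otimes r}\rangle|^2=\langle\phi(\sigma^1)\phi(\sigma^2)Q_{12}^r\rangle=\cO(\theta^{2l+r}). \end{equation}
This gives $\Sigma=\cO(\theta)$ and the bounds on $V,W,\kappa_3,\kappa_4$. From $\partial\langle\phi\rangle=\langle\phi\otimes\xi\rangle+\langle\partial\phi\rangle$ and $\partial\xi=-\Sigma$, we get
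\[ \partial K_r=\big\langle\omega\,\xi^{\otimes r}\otimes(\xi-t\Sigma\xi)\big\rangle-r\Sym(K_{r-1}\otimes\Sigma), \]
where the first $r$ indices are symmetrized. Now expand $e^{-tT_1}$ and use $\langle T_1\rangle=0$, $\langle\xi\rangle=0$ and \eqref{eq:count}. This gives \eqref{eq:K1}, as well as $K_3=\bar\omega\kappa_3+\cO(\theta^{5/2})$ and $\partial K_3=\bar\omega\kappa_4+\cO(\theta^3)$. Since $|Q_{12}|\le4$, we also have $\|K_r\|_p\le C_p2^r\theta^{5/2}$ and $\|\partial K_r\|_p\le C_pr2^r\theta^3$ for $r\ge5$. Summing \eqref{eq:chaos} by hypercontractivity yields the bounds on $S$ and $\partial S$. Finally,
\[ \partial D=\sqrt t\sinh(Y_N)\big\langle\cosh(Y_N+\zeta)\big\rangle\Sigma z+\cosh(Y_N)\big\langle\xi\cosh(Y_N+\zeta)\big\rangle . \]
Here $\Sigma z=\cO(\theta)$. The Hermite expansion of $\langle\xi e^{\pm\zeta}\rangle$ has the kernels $K_{r+1}$, $r\ge0$, so this vector is $\cO(\theta)$ too.
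\end{proof}

\begin{lemma}\label{lm:cancel}
Let $\alpha<1$. Then $\|V\|_p+\|\kappa_3\|_p=O(N^{-1})$ for all $p$, and $\|W\|_2+\|\kappa_4\|_2=O(N^{-3/2})$.
\end{lemma}

\begin{proof}
Let $\Psi$ be $|V|^2=\langle T_1T_2Q_{12}\rangle$ or $|\kappa_3|^2=\langle Q_{12}^3\rangle$. It is bounded and $\cO(N^{-3/2})$, and each moment $\E\Psi^l$ is the expectation of a polynomial. If $\E\Psi^l=O(N^{-2l})$, then
\[ \E\Psi^{l+1}\le N^{-5/4}\,\E\Psi^l+C\,\mathbb P(\Psi>N^{-5/4})=o(N^{-2l-1}). \]
Lemma \ref{lm:sub} improves this to $O(N^{-2l-2})$. The first claim follows by induction from $l=0$.

For the second claim, we compute
\begin{align*}
|\kappa_4|^2&=\big\langle Q_{12}^4-6Q_{12}^2Q_{13}^2+3Q_{12}^2Q_{34}^2+6Q_{12}Q_{23}Q_{34}Q_{41}\big\rangle,\\
|W|^2&=\big\langle T_1T_2Q_{12}^2+2T_1Q_{12}Q_{23}Q_{31}+Q_{12}Q_{23}Q_{34}Q_{41}\big\rangle .
\end{align*}
Every term has the form $Q_{12}f$, where $f$ is a product of three factors. Represent each factor by a linear polynomial with its own new replicas. Then \eqref{eq:box} with $p=5$ gives
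\[ \nu(Q_{12}f)=\frac{\alpha}{t(1-\alpha)N}\,\nu\Big(\frac{\partial f}{\partial Q_{12}}\Big)+O(N^{-5/2}). \]
The main terms of $\E|\kappa_4|^2$ cancel because $3-6+3=0$. The main term of $\E|W|^2$ vanishes because $\langle T_1T_2\rangle=0$. Both expectations are thus $o(N^{-2})$, and hence $O(N^{-3})$ by Lemma \ref{lm:sub}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main} and of Corollary \ref{cor:main}]
Since $D\ge1$, \eqref{eq:Phi} gives
\[ \|\Phi\|_p\le\|S\|_p,\qquad\|\partial\Phi\|_2\le\|\partial S\|_2+\|S\|_4\|\partial D\|_4 . \]
For $\alpha=1$, these are $O(N^{-1/2})$ and $O(N^{-2/3})$ by Lemma \ref{lm:kernels}. For $\alpha<1$, they are $O(N^{-1})$ and $O(N^{-3/2})$ by Lemmas \ref{lm:kernels} and \ref{lm:cancel}. We conclude by \eqref{eq:E12}. The last statement of the corollary follows from Markov's inequality and a union bound. For $\alpha>1$, it suffices that $\cE_1\le4$ and $\cE_2\le2+2t$.
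\end{proof}

\section{Proof of the Lower Bounds}\label{sec:lower}

For odd $r$, \eqref{eq:chaos} gives $t^{r/2}|K_r|^2=\E_z[\Phi D\,K_r\cdot\sH_r]$. By H\"older's inequality and hypercontractivity, this is at most $C_r(\E_z\Phi^2)^{1/2}|K_r|$. The same argument applies to $\partial S=D\,\partial\Phi+\Phi\,\partial D$. Hence, for all $(t,h)$,
\begin{equation}\label{eq:dual} \|K_r\|_2\le C_r\|\Phi\|_2\quad(r\text{ odd}),\qquad\|\partial K_1\|_2\le C\|\partial\Phi\|_2+C\|\Phi\,\partial D\|_2 . \end{equation}

\begin{proof}[Proof of the lower bounds for $\alpha<1$]
Let a prime denote $\partial/\partial h_1$. Write $\bar m=m_1^{(N)}$, $\dot\sigma=\sigma_1-\bar m$ and
\[ \Lambda=D'/D=\tanh(Y_N)\sum_{l<N}g_lm_{l1}^{(N)}+m_1-\bar m . \]
By symmetry of the sites, the bounds $\partial D,\Sigma=\cO(\theta)$ show that $\Lambda$, $\sum_lg_lm_{l1}^{(N)}$ and $\omega'$ tend to zero in $L^2$. So does $m_1-\bar m$. Since $m_1$ has the law of $m_N$, and since $\Phi\to0$ and $|\mu|^2\to q$, we conclude that $\bar m$ converges in law to $\sm$.

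Keeping only the diagonal entries of $K_3$ and using $\omega=\bar\omega+\cO(\theta)$, we find
\[ \|K_3\|_2^2\ge\frac{N-1}{N^3}\,\E\langle\omega\dot\sigma^3\rangle^2\ge N^{-2}\big(4\,\E\sm^2v^2-o(1)\big). \]
For $h\ne0$, \eqref{eq:dual} gives $\cE_1\ge cN^{-2}$.

For $\cE_2$, we integrate by parts three times in $g_1$ and use Cauchy--Schwarz:
\[ \Big|\E_z\frac{\partial^3}{\partial g_1^3}(D\Phi')\Big|\le CN^{3/2}\big(\E_z\Phi'^2\big)^{1/2}. \]
It suffices to bound the left side away from zero in $L^2$. We have $D\Phi'=S'-S\Lambda$. The variables $S$ and $\Lambda$ and their first three $g_1$-derivatives are bounded in every $L^p$. Moreover,
\[ \E_z\Big(\frac{\partial^lS}{\partial g_1^l}\Big)^2=\big\langle(\dot\sigma^1\dot\sigma^2)^l\,\omega(\sigma^1)\omega(\sigma^2)\sinh^{(l)}(tQ_{12})\big\rangle . \]
This tends to zero in $L^1$ for $l=0,1,2$; for $l=1$ we use $\langle\dot\sigma\rangle=0$. As $\Lambda\to0$ too, the Leibniz rule shows that the contribution of $S\Lambda$ tends to zero in $L^2$. The contribution of $S'$ is
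\[ \langle\omega\dot\sigma^3\rangle'=\bar\omega\big(\langle\dot\sigma^4\rangle-3\langle\dot\sigma^2\rangle^2\big)+o(1)=-2\bar\omega(1-\bar m^2)(1-3\bar m^2)+o(1) \]
in $L^2$. Since $\E v^2(1-3\sm^2)^2>0$ for every $h$, we obtain $\cE_2\ge cN^{-3}$.
\end{proof}

\begin{proof}[Proof of the lower bounds for $\alpha=1$ and in Proposition \ref{prop:overlap}]
Here $\theta=N^{-1/3}$, $\cR_p=O(\theta^{p+1})$ and $\|\Phi\,\partial D\|_2=O(\theta^{5/2})$. By \eqref{eq:K1} and \eqref{eq:dual}, and since $\|\Sigma\|_2=O(\theta)$, it suffices to prove
\begin{equation}\label{eq:goal} \E|V|^2\ge c\theta^3\quad\text{if }h\ne0,\qquad\quad\E\,W\cdot\Sigma\ge c\theta^3\quad\text{for all }h. \end{equation}
Put $d=\xi^1-\xi^{1'}$, $e=\xi^2-\xi^{2'}$, $d_c=d\cdot(\mu+\xi^c)$ and $e_c=e\cdot(\mu+\xi^c)$. Thus $d_c=x_{1c}-x_{1'c}$ for $c\ne1,1'$, and similarly for $e_c$. We have $\Box x=d\cdot e$ and
\begin{equation}\label{eq:boxF} \Box F=w_1\sum_{c\ne1,1',2,2'}d_ce_c-w_1(x_{11'}+x_{22'})\,d\cdot e+w_2\Box(x_{ab}^2). \end{equation}
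Taking $f=x_{12}$ in \eqref{eq:box} gives
\begin{equation}\label{eq:cubic} \nu(x_{12}\,\Box F)=-\frac1{tN}+O(\theta^4). \end{equation}
If $h=0$, then $\mu=0$, $W=\Sigma^2$, $w_1=1$ and $w_2=0$. The left side of \eqref{eq:cubic} is $(-4+2)\E\tr\Sigma^3$, which proves \eqref{eq:goal}. This zero-field argument goes back to Chatterjee \cite[Proposition 11.7.6]{Tal2}.

Now let $h\ne0$. By \eqref{eq:cubic}, $\nu(|x_{12}|^3)\ge c\theta^3$. Since $\nu(x_{12}^4)\le C\theta^4$, Cauchy--Schwarz gives $\nu(x_{12}^2)\ge c\theta^2$. With \eqref{eq:comp}, this completes the proof of Proposition \ref{prop:overlap}.

Put $\sA=|\Sigma|^2$ and $\sB=\langle T_1^2\rangle=\langle x_{12}x_{13}-x_{12}x_{34}\rangle$. By Lemma \ref{lm:cavity}(i), both
\[ \nu(x_{12}\rho_1)=\nu(x_{12}^2-2x_{12}x_{13})\qquad\text{and}\qquad\nu(x_{12}\rho_3)=\nu(2x_{12}x_{13}-3x_{12}x_{34}) \]
are $O(\theta^3)$. Hence
\begin{equation}\label{eq:B} \E\sB=\tfrac16\nu(x_{12}^2)+O(\theta^3)\ge c\theta^2 . \end{equation}

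Next, \eqref{eq:box} with $f=d_3e_4$ gives $\nu(d_3e_4\,\Box F)=O(\theta^5)$. We evaluate the three parts of \eqref{eq:boxF}, writing $\approx$ for equality up to $O(\theta^{5/2}\|V\|_2+\theta^5)$. Since $\langle(V\cdot\xi)^2\rangle\le|V|^2|\Sigma|$, we have $\nu((V\cdot\xi^c)\Psi)\approx0$ whenever $\Psi=\cO(\theta^2)$. For $c,c'\ne1,1'$, the average of $d_cd_{c'}$ over the replicas $1,1'$ is
\[ 2\big(\sB+\xi^c\cdot\Sigma\xi^{c'}+V\cdot\xi^c+V\cdot\xi^{c'}\big). \]
Each summand is $\cO(\theta^2)$, also when $c=c'$, and the same formula holds for $e_ce_{c'}$. Therefore
\begin{gather*}
\nu\Big(d_3e_4\sum_{c\ne1,1',2,2'}d_ce_c\Big)\approx4\,\E\big[2\sB(\sA+\sB)-6\sB^2\big]=8\,\E\sB(\sA-2\sB),\\
\nu\Big(d_3e_4e_5\sum_{c\ne1,1'}d_c\Big)\approx4\,\E\sB(\sA-2\sB).
\end{gather*}
The sum in the second line is $\rho_1-\rho_{1'}$, so that line is $O(\theta^5)$ by Lemma \ref{lm:cavity}(i). Thus the first part of \eqref{eq:boxF} contributes $\approx0$. So does the second part: averaging $e_4\,(d\cdot e)$ over $2,2',4$ gives $2V\cdot d$, and averaging $d_3\,(d\cdot e)$ over $1,1',3$ gives $2V\cdot e$. For the third part, \eqref{eq:dec} yields
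\[ \nu\big(d_3e_4\,\Box(x_{ab}^2)\big)=4\,\nu(T_1T_2x_{12}^2)\approx4\,\E\big|\langle T_1\xi^{\otimes2}\rangle\big|^2+8\,\E\sB^2, \]
because every term linear in $Q_{12}$ produces a factor $V\cdot\xi^1$ or $V\cdot\xi^2$. Since $w_2>0$, \eqref{eq:B} now gives $c\theta^4\le\theta^{5/2}\|V\|_2+\theta^5$. This is the first bound in \eqref{eq:goal}.

Finally, apply Lemma \ref{lm:cavity}(i) to $\rho_1-\rho_{1'}$ with $f=(d\cdot e)\,e_3$, and average over $1,1'$. We get
\[ O(\theta^4)=2\,\nu\Big(\big[e\cdot\Sigma(\xi^2+\xi^{2'}+\xi^3-2\mu)\big]\big[e\cdot(\mu+\xi^3)\big]\Big)=4\,\E\,W\cdot\Sigma-8\,\E|V|^2 . \]
So the second bound in \eqref{eq:goal} follows from the first.
\end{proof}

\begin{proof}[Proof of the lower bounds for $\alpha>1$]
In this case the Parisi measure is not a point mass \cite{Ton}. Let $0\le q_-<q_+$ be the extreme points of its support. By \cite[Theorem 1.2]{AL}, the overlap array of the $N$-spin model converges in law to that of the Ruelle probability cascade of the Parisi measure. If $h=0$, each replica carries in addition an independent uniform sign. For $h\ne0$ the limit is ultrametric: $R_{12}\ge\min(R_{13},R_{23})$.

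Let $\Delta=\det(R_{a,b+3})_{1\le a,b\le3}$. At every level in $(q_-,q_+)$, the cascade is the union of infinitely many clusters of positive mass. So, with positive probability, the diagonal entries of this matrix are close to $q_+$ and the others are close to $q_-$, up to signs of rows and columns. Then $|\Delta|$ is close to $(q_+-q_-)^2(q_++2q_-)>0$. By \eqref{eq:comp},
\begin{equation}\label{eq:det} \liminf_{N\to\infty}\nu(\Delta^2)>0 . \end{equation}

Suppose that $\cE_2\to0$ along a subsequence. We have $\partial\Phi=\partial m_N-\sqrt t\sech^2(Y_N)\Sigma z$ with $|\partial m_N|\le1$. Assume that there is a unit vector $e\perp\mu$ with $|\Sigma e|\ge\delta$. Reflecting the coordinate $z\cdot e$ leaves $Y_N$ unchanged, and $|\Sigma z|\ge\delta|z\cdot e|$ holds for $z$ or for its reflection. Moreover, $z\cdot e$ is independent of $Y_N$, whose variance is at most $t$. By restricting to bounded $Y_N$ and large $|z\cdot e|$, we get $\E_z|\partial\Phi|^2\ge c_\delta>0$.

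Hence, if $\Pi$ is the projection onto $\mu^\perp$, then $\|\Sigma\Pi\|_{\rm op}\to0$ in probability. As $\tr\Sigma\le1$, it follows that $\nu((\xi^1\cdot\Pi\xi^2)^2)=\E|\Pi\Sigma\Pi|^2\to0$. The matrix in $\Delta$ is thus asymptotically of rank at most one, which contradicts \eqref{eq:det}.

Suppose finally that $h\ne0$ and $\cE_1\to0$ along a subsequence. Along a further subsequence, the overlap array under $\nu$ converges in law. By the Dovbysh--Sudakov theorem \cite[Chapter 1]{Pan}, the limit is the array of inner products of i.i.d.\ samples from a random measure $G_\infty$ on the unit ball of $\ell^2$. It is ultrametric by \eqref{eq:comp}. Define $\mu,\xi,T_1$ and $\langle\cdot\rangle$ for $G_\infty$ in the same way as for $G$.

By \eqref{eq:dual}, $\nu(e^{-t(T_1+T_2)}Q_{12}^r)\to0$ for odd $r$. This quantity is a uniformly convergent series of expectations of polynomials, so it passes to the limit. Thus $G_\infty$ almost surely satisfies
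\[ \langle e^{-tT_1}\xi^{\otimes r}\rangle=0\qquad\text{for all odd }r. \]
For $r=1$, the inner product with $\mu$ gives $\langle T_1(e^{-tT_1}-1)\rangle=0$, so $T_1=0$. All odd moments of $\xi$ therefore vanish, and $G_\infty$ is symmetric about $\mu$.

Let $\mu+\xi$ and $\mu+\xi'$ be in the support. Ultrametricity is a closed condition, so it applies to the triple $\mu+\xi$, $\mu-\xi$, $\mu+\xi'$ and gives $|\xi\cdot\xi'|\ge|\xi|^2$. Exchanging the roles of $\xi$ and $\xi'$, we conclude that $\xi'=\pm\xi$. The support thus has at most two points. Then $\Delta=0$ in the limit, which again contradicts \eqref{eq:det}. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
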